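\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem*{DT}{Delsinne's Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Gal}{{\mathcal G}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\tp}{{\mathsf T}}

\title[Galois groups of circle packings]{Galois groups of circle packings can have
large alternating factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C26, 11R32, 11G50, 57K32}
\keywords{Circle packing, Galois group, height, trace field, Dehn filling}

\begin{document}

\begin{abstract}
We show that the Galois group of the circle packing of a triangulated sphere can have an
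alternating composition factor whose degree exceeds any fixed power of the number of circles.
Thus circle packings cannot be computed with radicals together with roots of polynomials of
bounded, or even polynomially bounded, degree.
This answers, for circle packings, a question of Bannister, Devanny, Eppstein, and Goodrich.
Our packings determine points of small height in a torus.
Comparing two estimates for the degree of a tuple of their conjugates shows that the Galois
orbits on tuples are nearly as large as possible, which forces an alternating factor.
The same argument shows that only finitely many hyperbolic Dehn fillings of a one-cusped
hyperbolic $3$-manifold have a solvable trace field.
\end{abstract}

\maketitle

\section*{Introduction}

Koebe proved in 1936 that every triangulation $T$ of the sphere is the tangency graph of a
packing of round discs, unique up to M\"obius transformations and reflections~\cite{Ko}.
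The theorem returned in the work of Andreev and Thurston, and it is now a standard tool in
discrete conformal geometry and graph drawing~\cite{St}.
The packing may be placed so that its centers and radii are algebraic numbers~\cite{LMS}.
The inversive distances between its discs therefore generate a number field $K(T)$ which depends
only on $T$.
We call the Galois group $\Gal(T)$ of the normal closure of $K(T)$ the {\sl Galois group of the
packing}.
It governs which kinds of exact formulas for the packing can exist.

The simplest interesting example is a Steiner chain, a closed ring of $n$ discs lying between two
further discs.
Here $T$ is a bipyramid.
When the two further discs are bounded by concentric circles, the ring consists of $n$ congruent
discs centered at the vertices of a regular polygon.
The field $K(T)$ then lies in a cyclotomic field.
Its degree is unbounded, but radicals suffice to write down the packing.

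Bannister, Devanny, Eppstein, and Goodrich~\cite{BDEG} studied this and other methods of graph
drawing in two models of exact computation.
The first allows radicals of every order, and they gave a packing that it cannot construct.
The second allows roots of polynomials of degree at most $m$, and they used bipyramids to show
that packings of $v$ discs can require $m=\Omega(v^{0.677})$.
The algebraic degree of the corresponding edge-tangent polytopes was later studied by Belotti,
Joswig, and Panizzut~\cite{BJP}.
Neither example of~\cite{BDEG} obstructs a model having both operations, and that paper leaves
open whether radicals together with roots of bounded degree suffice.
We show that for circle packings they do not, even when the degree may grow polynomially.

\begin{theorem}\label{Th:one}
Let $c>0$. For every sufficiently large $v$ there is a triangulation $T$ of the sphere with $v$
vertices such that $\Gal(T)$ has an alternating composition factor $A_d$ with $d>v^c$.
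Consequently, the centers and radii of no circle packing of $T$ can be obtained from $\Q$ by
field operations, radicals, and roots of polynomials of degree at most $v^c$.
\end{theorem}

The proof uses a lower bound for heights and the classification of finite simple groups.
We also give an explicit family whose treatment needs neither.
It already answers the question, with a linear bound.

\begin{theorem}\label{Th:two}
If $n\geq4$ is a power of $2$, there is a triangulation $T$ with $n{+}5$ vertices such that
$\Gal(T)$ has the symmetric group $S_{n-1}$ as a quotient.
\end{theorem}

We do not know whether $d$ can be exponential in $v$, and we do not treat the other drawing
methods of~\cite{BDEG}.
Our method does apply to a neighboring problem.
The degree of the trace field of a Dehn filling of a one-cusped hyperbolic $3$-manifold tends to
infinity with the slope, by results of Hodgson and of Long and Reid~\cite{LR}, and Garoufalidis
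and Jeon studied its rate of growth~\cite{GJ}.
We obtain information on the Galois group.

\begin{theorem}\label{Th:three}
Let $M$ be an orientable hyperbolic $3$-manifold of finite volume with one cusp.
There is a constant $C$ such that, for all coprime $p,q$ with $n=\max\{|p|,|q|\}$ sufficiently
large, the Galois group of the normal closure of the trace field of $M(p,q)$ has a composition
factor $A_d$ with $d\geq n/(\log n)^C$.
\end{theorem}

Theorems~\ref{Th:one} and~\ref{Th:three} reduce to one lemma about points of small height.
Its proof compares a lower bound for degrees, of the type introduced by Amoroso and
David~\cite{AD}, with an upper bound from the theorems of Minkowski and B\'ezout.
That comparison is due to Bombieri, Masser, and Zannier~\cite{BMZ}, and Amoroso~\cite{Am} used
such height bounds to show that lacunary polynomials have Galois groups of large order.
Here we use the comparison to determine when conjugate points are multiplicatively independent.
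This controls every Galois orbit on tuples, which is what produces an alternating group.

Section~\ref{S:one} contains background on packings and heights, and a criterion for alternating
factors.
In Section~\ref{S:two} we construct our triangulations, state the key lemma, and prove the three
theorems.
Section~\ref{S:three} proves the key lemma.

\section{Background}\label{S:one}

\subsection{Packings and their Galois groups}

Triangulations are simplicial.
A {\sl packing} of $T$ assigns closed round discs with disjoint interiors to its vertices, so
that two discs touch exactly when their vertices are adjacent.
The {\sl inversive distance} of two such discs in the plane, with radii $\rho,\rho'$ and with
centers a distance $s$ apart, is $(s^2-\rho^2-\rho'^2)/2\rho\rho'$.
It is M\"obius invariant, and so it is defined for discs on the sphere.
We write it as
\[
   \frac{2}{\cos^2\varphi}-1\,,\qquad 0\leq\varphi<\frac\pi2\,,
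\]
and call $\varphi$ the {\sl angle} of the pair.
Tangent discs have angle $0$, and $\cos^2\varphi\in K(T)$ for every pair in a packing of $T$.

Suppose that the complement of two discs is an annulus with radii $\rho_1<\rho_2$.
Their inversive distance is $(\rho_1^2+\rho_2^2)/2\rho_1\rho_2$, so their angle satisfies
$\sin\varphi=(\rho_2-\rho_1)/(\rho_2+\rho_1)$.
Hence a disc in the annulus touching both boundary circles subtends the angle $2\varphi$ at the
center.
Take two such discs with disjoint interiors, whose centers subtend the angle $2\theta$.
These centers are $(\rho_1+\rho_2)\sin\theta$ apart, so the angle $\psi$ of this second pair
satisfies
\begin{equation}\label{Eq:annulus}
   \sin\theta\,\cos\psi\ =\ \sin\varphi\,.
\end{equation}

\begin{remark}\label{R:model}
Consider a tower of fields over $\Q$ in which each step adjoins a radical or a root of a
polynomial of degree at most $m$.
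Adjoin enough roots of unity and pass to normal closures.
Each step then has a Galois group which is abelian or embeds in a power of $S_m$.
Thus no normal subextension has a composition factor $A_d$ with $d>\max\{m,4\}$.
As the centers and radii of any packing of $T$ generate a field containing $K(T)$, the second
statement of Theorem~\ref{Th:one} follows from the first.
\end{remark}

\subsection{Heights and degrees}

Let $h$ be the absolute logarithmic Weil height, and let $\K$ be the field generated over $\Q$ by
all roots of unity.
We use the following relative form of the theorem of Amoroso and
David~\cite[Th\'eor\`eme~1.6]{De}.

\begin{DT}
For each $b\geq1$ there are positive constants $c_b$ and $\kappa_b$ with the following property.
If $\xi_1,\dotsc,\xi_b$ are multiplicatively independent nonzero algebraic numbers lying in an
extension of $\K$ of degree $D$, then
\[
   h(\xi_1)\dotsb h(\xi_b)\ \geq\ \frac{c_b}{D\,(\log 3D)^{\kappa_b}}\,.
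\]
\end{DT}

Our upper bounds for degrees come from B\'ezout's theorem.
Let $Y$ be a closed subvariety of affine space of pure dimension $N$, and let $f_1,\dotsc,f_N$ be
nonconstant polynomials, all defined over a field $F\subset\overline{\Q}$.
If $P$ is an isolated common zero of the $f_i$ on $Y$, then $P$ is algebraic and its conjugates
over $F$ are also isolated common zeros. Therefore
\begin{equation}\label{Eq:Bezout}
   [F(P):F]\ \leq\ \deg Y\cdot\deg f_1\dotsb\deg f_N\,.
\end{equation}

\subsection{A criterion for alternating factors}

Height bounds lose logarithmic factors, so they cannot show directly that a Galois group is
multiply transitive.
The following criterion tolerates that loss.

\begin{lemma}\label{L:group}
There are absolute constants $r_0\leq d_0$ with the following property.
Let $G$ be a transitive permutation group of degree $m$, and let $L\geq1$ satisfy
$m\geq L\max\{L,d_0\}$.
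If every orbit of $G$ on $r_0$-tuples of distinct points has at least $m^{r_0}/L$ elements, then
$G$ has a composition factor $A_d$ with $d>m/L$.
\end{lemma}

\begin{proof}
We first show that there is an absolute integer $c$ such that every primitive group $\Gamma$ of
degree $d\geq2$ has an element $g\neq1$ with at most $d^c$ conjugates.
Take a minimal normal subgroup of $\Gamma$.
If it is abelian, it has order $d$ and any of its nonidentity elements will do.
Otherwise it is a power $S^l$ of a nonabelian simple group, and $l<d$ because $2^l$ divides $d!$.
It then suffices to find $g\neq1$ in $S$ with $d^{O(1)}$ conjugates under
$\operatorname{Aut}(S)$.

We use the classification, ignoring finitely many groups.
If $S=A_e$, then $e\leq d$ and we take a $3$-cycle.
If $S$ has Lie type of rank $\rho$ over a field with $q$ elements, then $q^\rho\leq d^{O(1)}$ by
the bounds of Landazuri and Seitz on degrees of representations~\cite{LS}, and
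$|\operatorname{Out}(S)|\leq q^{O(\rho)}$.
When $\rho\leq8$ we have $|S|\leq q^{O(1)}$, and any $g\neq1$ will do.
When $\rho>8$ the group is classical, and we take a long root element.
It is represented by a matrix differing from the identity by a matrix of rank at most two, and
there are $q^{O(\rho)}$ such matrices.

Now set $s:=c+1$ and $r_0:=2s$.
Let $\Delta$ be a minimal block of $G$ with more than one point, let $d:=|\Delta|$, and let
$\Gamma$ be the primitive group induced on $\Delta$ by its stabilizer.
The hypothesis implies that every orbit of $G$ on pairs of distinct points has at least $m^2/L$
elements.
The orbit of a pair in $\Delta$ has at most $m(d-1)$ elements, and so
$d>m/L\geq\max\{L,d_0\}$.

Choose $g\in\Gamma$ as above, and suppose that it moves at least $3s$ points.
Then there is a tuple $(\omega_1,g\omega_1,\dotsc,\omega_s,g\omega_s)$ of distinct points of
$\Delta$.
Its $\Gamma$-orbit has at most $d^{c+s}=d^{r_0-1}$ elements.
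Its $G$-orbit is spread evenly over the $m/d$ blocks, so its $\Gamma$-orbit has at least
$(d/m)\,m^{r_0}/L\geq d^{r_0}/L$ elements.
This contradicts $d>L$.
Thus $g$ moves fewer than $3s$ points, and if $d_0$ is large enough then $\Gamma\supset A_d$, by
Jordan's theorem~\cite[Theorem~3.3D]{DM}.

Finally, let $G_0$ be the kernel of the action of $G$ on the blocks.
It induces on $\Delta$ a normal subgroup of $\Gamma$ of index at most $(m/d)!$.
As $m/d<L<d$, this normal subgroup is nontrivial and so contains $A_d$.
Hence $A_d$ is a composition factor of $G_0$, and therefore of $G$.
\end{proof}

\section{Galois groups of circle packings}\label{S:two}

\subsection{Nested chains}

Our triangulations are instances of Brooks's continued fraction filling of a
quadrilateral~\cite{Br}.
Fix integers $n_1,\dotsc,n_k\geq2$.
Take a path $U_0,U_1,\dotsc,U_{k+1}$ and an edge $Z_0Z_1$, and join every $U_j$ to both $Z_0$ and
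$Z_1$.
This triangulates the sphere.
We read the index of $Z_j$ modulo $2$.

For $1\leq j\leq k$, the edge $U_jZ_j$ is the diagonal of a quadrilateral
$U_{j-1}U_jU_{j+1}Z_j$, and these $k$ quadrilaterals have disjoint interiors.
Delete each of these diagonals.
In the $j$th quadrilateral, draw a path with $n_j$ edges from $U_{j-1}$ to $U_{j+1}$, and join
its interior vertices to $U_j$ and $Z_j$.
The result is a triangulation $T(n_1,\dotsc,n_k)$ with $4+n_1+\dotsb+n_k$ vertices.

In its packing, let $\varphi_j$ be the angle of the pair $U_j,Z_j$.
Then $\varphi_0=\varphi_{k+1}=0$. Set
\[
   \Theta(\varphi,\psi)\ :=\ \arcsin\frac{\sin\varphi}{\cos\psi}\,.
\]

\begin{lemma}\label{L:equations}
For $1\leq j\leq k$ we have $0<\varphi_j\leq\pi/(n_j{+}2)$ and
\begin{equation}\label{Eq:angles}
   n_j\varphi_j+\Theta(\varphi_j,\varphi_{j-1})+\Theta(\varphi_j,\varphi_{j+1})\ =\ \pi\,.
\end{equation}
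\end{lemma}

\begin{proof}
The discs $U_j$ and $Z_j$ are disjoint, so we may assume that their complement is an annulus.
The $n_j{+}1$ discs of the $j$th path and the disc $Z_{j+1}$ touch both of its boundary circles.
Each subtends the angle $2\varphi_j$, which gives the inequality.

Going once around the annulus, we pass from the center of $Z_{j+1}$ to that of $U_{j-1}$, then
along the path to $U_{j+1}$, and then back to $Z_{j+1}$.
Write the three angles traversed as $2\theta^-$, $2n_j\varphi_j$, and $2\theta^+$.
Their sum is $2\pi$, we have $\theta^\pm\geq\varphi_j$, and
$\sin\theta^\pm=\sin\varphi_j/\cos\varphi_{j\pm1}$ by~\eqref{Eq:annulus}.
It remains to see that $\theta^\pm\leq\pi/2$.
As $\varphi_{j\pm1}\leq\pi/4$, we have $\sin\theta^\pm\leq\sqrt2\,\varphi_j$.
If $\theta^\pm>\pi/2$, then
$\sin\theta^\pm\geq\frac2\pi(\pi-\theta^\pm)\geq\frac6\pi\varphi_j$, a contradiction.
\end{proof}

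\subsection{The key lemma}\label{SS:key}

Let $X$ be a smooth affine variety over $\Q$ of pure dimension $k$.
Let $x=(x_1,\dotsc,x_k)$ and $y=(y_1,\dotsc,y_k)$ be tuples of invertible regular functions on
$X$, and assume that the map $x$ is \'etale.
Define a $k\times k$ matrix $J$ of regular functions by
\[
   d\log y\ =\ J\,d\log x\,,
\]
and let $\chi\colon X\to\mathbb{A}^k$ record the characteristic polynomial of $J$.
Fix a constant $C_0$ and a finite set $\calH$ of rational $k\times k$ matrices whose nonempty
products span the full matrix algebra.

\begin{definition}\label{D:good}
Let $p,q$ be coprime integers and $n:=\max\{|p|,|q|\}$.
A point $P\in X(\C)$ is {\sl good} for $(p,q)$ if the following hold.
\begin{enumerate}
\item[(a)] There are $t_1,\dotsc,t_k\in\C^\times$ with $x_j(P)=t_j^{\,q}$ and
  $y_j(P)=t_j^{-p}$, and $pI+qJ(P)$ is invertible.
\item[(b)] We have $h(t_j)\leq C_0/n$ for all $j$, and some $t_j$ is not a root of unity.
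\item[(c)] The point $P$ is isolated in its fiber of $\chi$.
\item[(d)] If $\beta,\gamma\in\Z^k$ satisfy $|\beta|\,|\gamma|\leq\sqrt n$ and
  $\beta^\tp J(P)\gamma\in\Z$, then $\beta^\tp H\gamma=0$ for all $H\in\calH$.
\end{enumerate}
\end{definition}

By (a), $P$ is an isolated solution of the equations $x_j^py_j^q=1$, so it is algebraic.
Each $t_j$ is a monomial in $x_j(P)$ and $y_j(P)$, so it lies in $\Q(P)$ and (b) makes sense.

\begin{lemma}\label{L:key}
There are constants $C$ and $n_0$, depending only on $X,x,y,\calH$, and $C_0$, with the following
property.
Suppose that $n\geq n_0$, that $P$ is good for $(p,q)$, and that $F$ is a number field containing
every $t_j+t_j^{-1}$.
Then the Galois group of the normal closure of $F$ has a composition factor $A_d$ with
$d\geq n^k/(\log n)^C$.
\end{lemma}

We prove Lemma~\ref{L:key} in Section~\ref{S:three}.

\subsection{Proof of Theorem~\ref{Th:one}}

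Fix an even integer $k\geq\max\{4,c+1\}$.
For $j,l\in\{1,\dotsc,k\}$ write $j\sim l$ if $|j-l|=1$.
Given $e\in\Z^k$, define symmetric tridiagonal matrices $H_1$ and $H_2$ by
\[
 (H_1)_{jj}=\sum_{l\sim j}\tfrac12\,,\qquad (H_2)_{jj}=\sum_{l\sim j}e_l\,,\qquad
 (H_1)_{jl}=1\,,\quad (H_2)_{jl}=e_j+e_l\quad\mbox{for }j\sim l\,.
\]
Suppose for the moment that $e=(1,0,\dotsc,0)$.
Then $\Pi:=H_2^2-H_2$ is the projection to the first two coordinates, and
$2(\Pi H_1\Pi-H_2)$ is the matrix unit $E_{11}$.
The first basis vector is cyclic for the symmetric matrix $H_1$, so the matrices
$H_1^aE_{11}H_1^b$ span the full matrix algebra.
Spanning is a Zariski open condition on $e$.
We may therefore fix $e\in\Z^k$ with {\sl distinct} coordinates such that the nonempty products
from $\calH:=\{H_1,H_2\}$ span the full matrix algebra.

For large $n$, let $T_n:=T(n_1,\dotsc,n_k)$ where $n_j:=n+e_j-2$.
Let $X$ be the variety with nonzero coordinates $s_j,z_j^-,z_j^+$ for $1\leq j\leq k$, none equal
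to $\pm\ii$, subject to
\begin{equation}\label{Eq:X}
   \bigl(z_j^\pm-1/z_j^\pm\bigr)\bigl(s_{j\pm1}+1/s_{j\pm1}\bigr)\ =\ 2\bigl(s_j-1/s_j\bigr)\,,
\end{equation}
where $s_0=s_{k+1}=1$.
Set $x_j:=s_j^2$ and $y_j:=(s_j^{e_j-2}z_j^-z_j^+)^2$.
The derivative of~\eqref{Eq:X} with respect to $z_j^\pm$ does not vanish on $X$, so $x$ is
\'etale.

Near the point where all coordinates equal $1$, the variety $X$ is parametrized by small
$\varphi\in\C^k$ through $s_j=\exp(\ii\varphi_j)$ and
$z_j^\pm=\exp(\ii\Theta(\varphi_j,\varphi_{j\pm1}))$.
Let $P$ be the point given by the angles of the packing of $T_n$, which are $O(1/n)$.
We show that $P$ is good for $(n,1)$ when $n$ is large, with $t_j:=x_j(P)$.

The function $\Theta$ is odd in its first argument, even in its second, and
$\Theta(\varphi,0)=\varphi$.
Its expansion is $\varphi+\frac12\varphi\psi^2$ plus terms of degree at least five.
Thus $y_j=\exp(2\ii f_j)$, where
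\[
   f_j\ =\ e_j\varphi_j+\tfrac12\varphi_j(\varphi_{j-1}^2+\varphi_{j+1}^2)+O(|\varphi|^5)\,,
\]
and $J$ is the Jacobian matrix of $f$.
With $E:=\operatorname{diag}(e_1,\dotsc,e_k)$, this gives
\begin{equation}\label{Eq:J}
   J\ =\ E+S(\varphi)+O(|\varphi|^4)\,,
\end{equation}
where $S$ is tridiagonal, $S_{jj}=\frac12(\varphi_{j-1}^2+\varphi_{j+1}^2)$, and
$S_{jl}=\varphi_j\varphi_l$ for $j\sim l$.
At $P$, equation~\eqref{Eq:angles} reads $n\varphi_j+f_j=\pi$.
Hence $\varphi_j=\frac\pi n\bigl(1-\frac{e_j}{n}+O(n^{-2})\bigr)$, and
\begin{equation}\label{Eq:JP}
   J(P)\ =\ E+\frac{\pi^2}{n^2}\Bigl(H_1-\frac1nH_2+O(n^{-2})\Bigr)\,.
\end{equation}

\subsubsection*{Condition {\rm (a)}}
We have $x_j^ny_j=1$ at $P$, and $nI+J(P)$ is invertible by~\eqref{Eq:JP}.

\subsubsection*{Condition {\rm (b)}}
Let $\eta:=\max_jh(t_j)$.
The quadratic equation~\eqref{Eq:X} shows that $h(z_j^\pm(P))=O(\eta+1)$.
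Thus $n\eta=\max_jh(y_j(P))=O(\eta+1)$, and so $\eta=O(1/n)$.

Suppose that $t_1$ and $t_2$ are roots of unity.
Then $\varphi_1$, $\varphi_2$, and
$\theta:=\Theta(\varphi_1,\varphi_2)=\pi-(n_1{+}1)\varphi_1$ are rational multiples of $\pi$, and
\[
   (2\sin\theta)(2\cos\varphi_2)\ =\ 2\,(2\sin\varphi_1)\,.
\]
Up to units, the factors on the left are $1-\zeta$ for the roots of unity
$\zeta=\exp(2\ii\theta)$ and $\zeta=-\exp(2\ii\varphi_2)$.
Since $0<\theta,\varphi_2<\pi/4$, neither has order dividing $4$.
Each factor therefore has $2$-adic valuation at most $\frac14$.
The right side has valuation at least $1$, a contradiction.

\subsubsection*{Condition {\rm (c)}}
As the $e_j$ are distinct, the eigenvalues of~\eqref{Eq:J} are holomorphic near $\varphi=0$, and
they have the form
\[
   \mu_j(\varphi)\ =\ e_j+\tfrac12(\varphi_{j-1}^2+\varphi_{j+1}^2)+O(|\varphi|^4)\,.
\]
Since $k$ is even and $\varphi_0=\varphi_{k+1}=0$, the $k$ quadrics
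$\varphi_{j-1}^2+\varphi_{j+1}^2$ have no common zero other than $0$.
Thus $0$ is isolated in its fiber of $\mu$, and so $\mu$ has discrete fibers on a neighborhood of
$0$.
For large $n$ this neighborhood contains the angles of $T_n$.

\subsubsection*{Condition {\rm (d)}}
Suppose that $|\beta|\,|\gamma|\leq\sqrt n$ and $\beta^\tp J(P)\gamma\in\Z$.
The integer $\beta^\tp(J(P)-E)\gamma$ is $O(n^{-3/2})$, so it is zero.
By~\eqref{Eq:JP},
\[
   \beta^\tp H_1\gamma-\tfrac1n\,\beta^\tp H_2\gamma\ =\ O(n^{-3/2})\,.
\]
Then $\beta^\tp H_1\gamma\in\frac12\Z$ is $O(n^{-1/2})$, so it is zero.
Now the integer $\beta^\tp H_2\gamma$ is $O(n^{-1/2})$, so it too is zero.\smallskip

Since $t_j+t_j^{-1}=4\cos^2\varphi_j-2$ lies in $K(T_n)$, Lemma~\ref{L:key} shows that
$\Gal(T_n)$ has a composition factor $A_d$ with $d\geq n^k/(\log n)^C$.
The triangulation $T_n$ has $kn+O(1)$ vertices.
Given a large $v$, take the largest $n$ for which $T_n$ has at most $v$ vertices, and insert
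vertices of degree three into faces to obtain a triangulation $T$ with exactly $v$.
A packing of $T$ contains a packing of $T_n$, so $\Gal(T_n)$ is a quotient of $\Gal(T)$.
As $k\geq c+1$, we have $d>v^c$ for large $v$.
With Remark~\ref{R:model}, this proves Theorem~\ref{Th:one}.\qed

\subsection{Some packings with a symmetric quotient}

We prove Theorem~\ref{Th:two}, using an argument of the kind that Osada applied to
trinomials~\cite{Os}.
Let $n\geq4$ be a power of $2$ and let $T:=T(n{-}1,2)$, which has $n{+}5$ vertices.
Write $\varphi,\psi$ for $\varphi_1,\varphi_2$.
Lemma~\ref{L:equations} gives $\pi/2\leq n\varphi\leq\pi$ and
\[
   \sin n\varphi\,\cos\psi\ =\ \sin\varphi\,,\qquad
   \sin3\psi\,\cos\varphi\ =\ \sin\psi\,.
\]
Set $\xi:=2\cos\varphi>1$.
The second equation says that $4\cos^2\psi=1+2/\xi$, so $\xi\in K(T)$.
The first then gives $\sin^2n\varphi=\xi(2-\xi)$, and so $\cos n\varphi=1-\xi$.
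Thus $\xi$ is a root of
\[
   g(u)\ :=\ C_n(u)+2u-2\,,
\]
where $C_n$ is the monic polynomial with $C_n(2\cos\varphi)=2\cos n\varphi$.

The polynomial $C_n$ is an iterate of $u^2-2$.
It is even, it is congruent to $u^n$ modulo $2$, and $C_n(0)=2$.
Hence $g(u)/u$ is Eisenstein at $2$, of odd degree $n{-}1$.
Its Galois group $G$ is therefore transitive, and its splitting field is tamely ramified at $2$.

Let $\ell$ be an odd prime and let $w$ be a multiple root of $g$ modulo $\ell$.
Then $C_n(w)=2-2w$ and $C_n'(w)=-2$, and $w\neq2$ since $g(2)=4$.
We use the identities
\[
   (u^2-4)\,C_n'^{\,2}\ =\ n^2(C_n^2-4)\qquad\mbox{and}\qquad
   (u^2-4)\,C_n''+uC_n'\ =\ n^2C_n\,.
\]
The first gives $(n^2-1)w=2$, so $w$ is unique.
If $w$ were a triple root, the second would give $(n^2-1)w=n^2$, so that $n^2=2$ and $w=2$.
Thus $g$ has at most one multiple root modulo $\ell$, and that root is double.
Every inertia group at $\ell$ is then trivial or generated by a transposition.

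These inertia groups generate a normal subgroup of $G$.
Its fixed field, of degree $b$ say, is unramified at odd primes and tame at $2$, so its
discriminant has absolute value at most $2^{b-1}$.
For $b\geq2$, Minkowski's lower bound $\frac\pi3(\frac{3\pi}4)^{b-1}$ is larger than this.
So $b=1$, and the transitive group $G$ is generated by transpositions.
Thus $G=S_{n-1}$, and it is a quotient of $\Gal(T)$ because $\xi\in K(T)$.\qed

\subsection{Dehn fillings}

We prove Theorem~\ref{Th:three} by applying Lemma~\ref{L:key} with $k=1$ and $\calH=\{1\}$.
We recall Thurston's description of Dehn filling from~\cite{NZ}.
Near the complete structure, the logarithmic holonomies of a meridian and a longitude are $u$ and
a holomorphic function $w(u)=\tau u+O(u^3)$, where $\tau$ is not real.
For large $n$, the structure on $M(p,q)$ is given by a solution of $pu+qw=2\pi\ii$, which tends to
$0$ as $n$ grows.
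At this solution $e^u=t^q$ and $e^w=t^{-p}$, where $t^{\pm1}$ is the exponential of the complex
length of the core geodesic.
Thus $|t|\neq1$, and $t+t^{-1}$ lies in the trace field.

The points $(x,y)=(e^u,e^{w(u)})$ lie on a curve in $(\C^\times)^2$ which is defined and
irreducible over $\Q$~\cite{CCGLS}.
Let $X$ be its normalization with the ramification points of $x$ removed.
Then $u$ is a local coordinate on $X$ and $J=w'(u)$.
Let $P$ be the point corresponding to $M(p,q)$.

For large $n$ the number $J(P)$ is close to $\tau$, so it is not real.
This gives (a) and (d).
The functions $e^u$ and $e^{\tau u}$ are algebraically independent, so $w'$ is not constant,
which gives (c).
In particular the geometric component of the curve containing our points is not a translate of a
subtorus.
By~\cite[Theorem~1]{BMZ}, the points of such a curve that lie in proper algebraic subgroups have
bounded height.
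Thus $n\,h(t)=\max\{h(x(P)),h(y(P))\}$ is bounded, which gives (b).
So $P$ is good for $(p,q)$, and Theorem~\ref{Th:three} follows.\qed

\section{Proof of Lemma~\ref{L:key}}\label{S:three}

Throughout, $n$ is large, and all constants depend only on $X,x,y,\calH$, and $C_0$.
The constant $C$ may change from line to line.
An integer or integer vector is {\sl small} if its size is at most $(\log n)^C$.
A rational subspace is {\sl small} if it is spanned by small integer vectors.
By Cramer's rule, intersections, coordinate projections, and orthogonal complements of small
subspaces are small.
We embed $X$ as a closed subvariety of an affine space whose coordinates include $x_j^{\pm1}$,
$y_j^{\pm1}$, and the components of $\chi$.

Let $P_1,\dotsc,P_r$ be conjugates of $P$ over $\K$, where $1\leq r\leq r_0$ and $r_0$ is the
constant of Lemma~\ref{L:group}.
They form a point $\mathbf P$ of $X^r$, which has dimension $N:=kr$.
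We now write $x$, $y$, and $t$ for the concatenated $N$-tuples, and $\mathbf J$ for the block
diagonal matrix with blocks $J(P_1),\dotsc,J(P_r)$.
Set $D:=[\K(\mathbf P):\K]$.
By (a) and~\eqref{Eq:Bezout},
\begin{equation}\label{Eq:upper}
   D\ \leq\ Cn^N.
\end{equation}

\subsection{The lattices of relations}

Define
\begin{eqnarray*}
   R&:=&\{\nu\in\Z^N\mid t^\nu\mbox{ is a root of unity}\}\qquad\mbox{and}\\
   \Lambda&:=&\{(\alpha,\beta)\in\Z^{2N}\mid q\alpha-p\beta\in R\}\,,
\end{eqnarray*}
and let $a$ be the rank of $R$.
Both lattices are saturated, and $\Lambda$ has rank $N+a$.
For $(\alpha,\beta)\in\Lambda$, the value of $x^\alpha y^\beta$ at $\mathbf P$ is a root of
unity.

We write $\det$ for the covolume of a lattice in its real span.
A saturated lattice has the same covolume as the lattice of integer vectors orthogonal to it.
The integer vectors orthogonal to $\Lambda$ are the $(q\gamma,-p\gamma)$ with $\gamma\in\Z^N$
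orthogonal to $R$. Therefore
\begin{equation}\label{Eq:det}
   \det\Lambda\ =\ (p^2+q^2)^{(N-a)/2}\det R\,.
\end{equation}

\begin{lemma}\label{L:lower}
We have $D\geq\det\Lambda/(\log n)^C$.
\end{lemma}

\begin{proof}
If $a=N$ then $\det\Lambda=1$, so assume that $a<N$.
Write $\bar\nu$ for the orthogonal projection of $\nu\in\Z^N$ to $R^\perp$.
If $b$ is a positive integer with $b\bar\nu\in\Z^N$, then $b\nu-b\bar\nu\in R$.
By Condition (b),
\[
   h(t^\nu)\ =\ h(t^{b\bar\nu})/b\ \leq\ C|\bar\nu|/n\,.
\]
The projections $\bar\nu$ form a lattice of covolume $1/\det R$.
By Minkowski's second theorem, there are $\nu_1,\dotsc,\nu_{N-a}\in\Z^N$ whose projections are
independent and satisfy $\prod|\bar\nu_i|\leq C/\det R$.
The numbers $t^{\nu_i}\in\K(\mathbf P)$ are multiplicatively independent, and by~\eqref{Eq:det}
the product of their heights is at most $C/\det\Lambda$.
Delsinne's Theorem and~\eqref{Eq:upper} give the result.
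\end{proof}

\subsection{Relations constrain the Jacobian}

When $a>0$, the point $\mathbf P$ satisfies $N+a$ independent monomial equations, and only $N$ of
them are needed to isolate it.
Lemma~\ref{L:lower} forces the superfluous equations to have small exponents.

\begin{lemma}\label{L:structure}
Suppose that $a>0$.
There are small subspaces $B_0\subset B\subset\Q^N$ and small vectors
$(\alpha_1,\beta_1),\dotsc,(\alpha_l,\beta_l)\in\Z^{2N}$, with $\beta_1,\dotsc,\beta_l$ spanning
$B$, such that
\begin{enumerate}
\item[(i)] $\dim B=a$ and $R_\C=(pI+q\mathbf J^\tp)B_\C$,
\item[(ii)] $B_0\subset R_\Q$, and
\item[(iii)] $\alpha_i+\mathbf J^\tp\beta_i\in(B_0)_\C$ for $i=1,\dotsc,l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose independent vectors $m_i=(\alpha_i,\beta_i)\in\Lambda$, for $1\leq i\leq N+a$, whose
lengths are the successive minima of $\Lambda$.
These lengths are at least $1$ and increase weakly, and $\prod|m_i|\leq C\det\Lambda$.

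In the basis $d\log x$, the logarithmic differential of $x^\alpha y^\beta$ at $\mathbf P$ is
\[
   \delta(\alpha,\beta)\ :=\ \alpha+\mathbf J^\tp\beta\,.
\]
The lattice $\Lambda$ contains every $(p\beta,q\beta)$, and $pI+q\mathbf J^\tp$ is invertible, so
$\delta\colon\Lambda_\C\to\C^N$ is surjective.
Call an index $i$ {\sl redundant} if $\delta(m_i)$ lies in the span of
$\delta(m_1),\dotsc,\delta(m_{i-1})$.
Exactly $a$ indices are redundant.

For each of the other $N$ indices, set $x^{\alpha_i}y^{\beta_i}$ equal to its value at
$\mathbf P$.
These equations are defined over $\K$ and have independent differentials at $\mathbf P$.
By~\eqref{Eq:Bezout}, $D$ is at most $C$ times the product of the corresponding lengths $|m_i|$.
Comparing with Lemma~\ref{L:lower}, we obtain
\[
   \prod_{i\ \mathrm{redundant}}|m_i|\ \leq\ (\log n)^C.
\]
Let $l$ be the last redundant index.
Then $m_1,\dotsc,m_l$ are small.
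Let $W$ be their rational span, so that $W_\C\cap\ker\delta$ has dimension $a$.
Define the small subspaces
\[
   B\ :=\ \{\beta\mid(\alpha,\beta)\in W\mbox{ for some }\alpha\}
   \qquad\mbox{and}\qquad
   B_0\ :=\ \{\alpha\mid(\alpha,0)\in W\}\,.
\]
As $n>1$ we have $q\neq0$, and (ii) follows.

Consider the pencil of linear maps $(\alpha,\beta)\mapsto\sigma_2\alpha-\sigma_1\beta$ on $W$.
In the basis $m_1,\dotsc,m_l$, its minors of order $a{+}1$ are binary forms in
$\sigma_1,\sigma_2$ with small integer coefficients.
They vanish at $(p,q)$, where the image lies in $R_\Q$.
A nonzero integral form divisible by $q\sigma_1-p\sigma_2$ has a coefficient of size at least
$n$, so these minors vanish identically.
Thus every map in the pencil has rank at most $a$.

Taking $\sigma_2=0$ shows that $\dim B\leq a$.
The vectors of $\ker\delta$ have the form $(-\mathbf J^\tp\beta,\beta)$, so
$W_\C\cap\ker\delta$ projects injectively to $B_\C$.
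Hence $\dim B=a$ and
\begin{equation}\label{Eq:kernel}
   W_\C\cap\ker\delta\ =\ \{(-\mathbf J^\tp\beta,\beta)\mid\beta\in B_\C\}\,.
\end{equation}
Applying $(\alpha,\beta)\mapsto q\alpha-p\beta$ to~\eqref{Eq:kernel} and comparing dimensions
gives (i).
Subtracting $(-\mathbf J^\tp\beta_i,\beta_i)$ from $m_i$ gives (iii).

Finally, suppose that some $\alpha\in B_0$ does not lie in $B$.
Take $(\alpha,0)$ together with $a$ vectors of $W$ projecting to a basis of $B$.
Their images are independent when $\sigma_1=1$ and $\sigma_2$ is nonzero and close to $0$.
This contradicts the bound on the rank, so $B_0\subset B$.
\end{proof}

\subsection{Multiplicative independence}

\begin{lemma}\label{L:independent}
If $\chi(P_1),\dotsc,\chi(P_r)$ are distinct, then $R=0$.
\end{lemma}

\begin{proof}
We use induction on $r$. Suppose that $a>0$, and take $B_0\subset B$ from
Lemma~\ref{L:structure}.
Let $\pi_j\colon\C^N\to\C^k$ be the projection to the block belonging to $P_j$.
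A vector of $R$ in the kernel of $\pi_j$ is a relation among the other $r{-}1$ points, so it is
zero, trivially when $r=1$ and by induction otherwise.
Thus $\pi_j$ is injective on $R_\C$.
As $pI+q\mathbf J^\tp$ is invertible and block diagonal, (i) shows that $\pi_j$ is injective on
$B$.

Let $\gamma\in\Z^k$ be a small vector orthogonal to $\pi_j(B_0)$. By (iii),
\[
   \pi_j(\beta_i)^\tp J(P_j)\,\gamma\ =\ -\pi_j(\alpha_i)^\tp\gamma\ \in\ \Z\,.
\]
The same equation holds for the conjugate matrix $J(P)$.
Condition (d) then gives $\pi_j(\beta_i)^\tp H\gamma=0$ for all $H\in\calH$.
Such vectors $\gamma$ span the orthogonal complement of $\pi_j(B_0)$, and so
\[
   H^\tp\pi_j(B)\ \subset\ \pi_j(B_0)\ \subset\ \pi_j(B)\qquad\mbox{for all }H\in\calH\,.
\]
Every nonempty product of the $H^\tp$ therefore maps the nonzero space $\pi_j(B)$ into
$\pi_j(B_0)$.
These products span the full matrix algebra, so $\pi_j(B_0)=\Q^k$.
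As $\pi_j$ is injective on $B$, we conclude that $B_0=B$ and $a=k$.

If $r=1$, this says that every coordinate of $t$ is a root of unity, contrary to Condition (b).
Suppose that $r>1$.
By (ii) we have $B=R_\Q$, and then (i) shows that $B_\C$ is invariant under $\mathbf J^\tp$.
Each $\pi_j\colon B_\C\to\C^k$ is an isomorphism carrying $\mathbf J^\tp$ to $J(P_j)^\tp$.
The matrices $J(P_j)$ thus have the same characteristic polynomial, contrary to our hypothesis.
\end{proof}

\subsection{Completion of the proof}

Let $\Omega$ be the set of conjugates of $\chi(P)$ over $\K$, let $m:=|\Omega|$, and let $G$ be
the transitive group that $\operatorname{Gal}(\overline\Q/\K)$ induces on $\Omega$.
By~\eqref{Eq:upper} with $r=1$, we have $m\leq Cn^k$.

Any $r$ distinct points of $\Omega$ have the form $\chi(P_1),\dotsc,\chi(P_r)$ for conjugates
$P_j$ of $P$.
Lemma~\ref{L:independent}, Lemma~\ref{L:lower}, and~\eqref{Eq:det} give
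$D\geq n^{kr}/(\log n)^C$.
By Condition (c) and~\eqref{Eq:Bezout}, each $P_j$ has bounded degree over $\K(\chi(P_j))$.
The size of the $G$-orbit of our tuple is therefore
\[
   [\K(\chi(P_1),\dotsc,\chi(P_r)):\K]\ \geq\ \frac{n^{kr}}{(\log n)^C}\,.
\]
For $r=1$ this says that $m\geq n^k/(\log n)^C$.
For $r=r_0$ it verifies the hypothesis of Lemma~\ref{L:group}, with $L$ a fixed power of
$\log n$.
Hence $G$ has a composition factor $A_d$ with $d\geq n^k/(\log n)^C$.

It remains to pass to the normal closure $\widetilde F$ of $F$.
The field $F_1:=\K\widetilde F$ is Galois over $\K$.
Let $F_2$ be obtained from $F_1$ by adjoining all conjugates of $P$ over $\K$.
Then $G$ is a quotient of $\operatorname{Gal}(F_2/\K)$, which therefore has the composition
factor $A_d$.
Each $t_j$ has degree at most two over $F_1$, and the \'etale map $x$ has fibers of bounded size.
So $P$ and all its conjugates have degree at most some constant $b$ over $F_1$, and
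$\operatorname{Gal}(F_2/F_1)$ embeds in a power of $S_b$.
For large $n$ we have $d>\max\{b,4\}$, so $A_d$ is a composition factor of
$\operatorname{Gal}(F_1/\K)$.
This group is isomorphic to the normal subgroup
$\operatorname{Gal}(\widetilde F/\widetilde F\cap\K)$ of $\operatorname{Gal}(\widetilde F/\Q)$.
This proves Lemma~\ref{L:key}, and with it Theorems~\ref{Th:one} and~\ref{Th:three}.\qed

\begin{thebibliography}{99}

\bibitem{Am} F.~Amoroso, \emph{On the Galois group of lacunary polynomials}, preprint.

\bibitem{AD} F.~Amoroso and S.~David, \emph{Le probl\`eme de Lehmer en dimension sup\'erieure},
J. Reine Angew. Math. \textbf{513} (1999), 145--179.

\bibitem{BDEG} M.~J. Bannister, W.~E. Devanny, D.~Eppstein, and M.~T. Goodrich, \emph{The Galois
complexity of graph drawing: why numerical solutions are ubiquitous for force-directed, spectral,
and circle packing drawings}, J. Graph Algorithms Appl. \textbf{19} (2015), 619--656.

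\bibitem{BJP} M.~Belotti, M.~Joswig, and M.~Panizzut, \emph{Algebraic degrees of $3$-dimensional
polytopes}, Vietnam J. Math. \textbf{50} (2022), 581--597.

\bibitem{BMZ} E.~Bombieri, D.~Masser, and U.~Zannier, \emph{Intersecting a curve with algebraic
subgroups of multiplicative groups}, Internat. Math. Res. Notices (1999), no.~20, 1119--1140.

\bibitem{Br} R.~Brooks, \emph{On the deformation theory of classical Schottky groups}, Duke
Math. J. \textbf{52} (1985), 1009--1024.

\bibitem{CCGLS} D.~Cooper, M.~Culler, H.~Gillet, D.~D. Long, and P.~B. Shalen, \emph{Plane curves
associated to character varieties of $3$-manifolds}, Invent. Math. \textbf{118} (1994), 47--84.

\bibitem{De} E.~Delsinne, \emph{Le probl\`eme de Lehmer relatif en dimension sup\'erieure}, Ann.
Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 981--1028.

\bibitem{DM} J.~D. Dixon and B.~Mortimer, \emph{Permutation groups}, Graduate Texts in
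Mathematics, vol. 163, Springer, 1996.

\bibitem{GJ} S.~Garoufalidis and B.~Jeon, \emph{On the trace fields of hyperbolic Dehn fillings},
preprint, 2021.

\bibitem{Ko} P.~Koebe, \emph{Kontaktprobleme der konformen Abbildung}, Ber. S\"achs. Akad. Wiss.
Leipzig, Math.-Phys. Kl. \textbf{88} (1936), 141--164.

\bibitem{LS} V.~Landazuri and G.~M. Seitz, \emph{On the minimal degrees of projective
representations of the finite Chevalley groups}, J. Algebra \textbf{32} (1974), 418--443.

\bibitem{LR} D.~D. Long and A.~W. Reid, \emph{Integral points on character varieties}, Math.
Ann. \textbf{325} (2003), 299--321.

\bibitem{LMS} L.~Louder, A.~M. Mishchenko, and J.~Souto, \emph{Three techniques for obtaining
algebraic circle packings}, Michigan Math. J. \textbf{63} (2014), 535--552.

\bibitem{NZ} W.~D. Neumann and D.~Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology
\textbf{24} (1985), 307--332.

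\bibitem{Os} H.~Osada, \emph{The Galois groups of the polynomials $X^n+aX^l+b$}, J. Number
Theory \textbf{25} (1987), 230--238.

\bibitem{St} K.~Stephenson, \emph{Introduction to circle packing}, Cambridge University Press,
2005.

\end{thebibliography}

\end{document}
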